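\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\qed}{~\rule{1.8mm}{1.8mm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tH}{\mathbb{H}}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Traces of differentials and false Tate curve congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bouganis' congruence modulo $3$ between the special values, normalized by N\'eron periods, of two Artin twists of the $L$-function of an elliptic curve. The original proof combines Hida's $p$-adic Rankin-Selberg measures with Wiles' freeness theorem and Ihara's lemma. We replace these by the trace of a differential along the modular parametrization and an elementary recursion for $q$-expansions. The hypotheses on the primes of bad reduction become unnecessary.
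\end{abstract}

\section{Introduction}

The cyclotomic $p$-adic $L$-function of an elliptic curve $E/\Q$ records congruences between the critical values of the twists of $E$ by Dirichlet characters. Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV} predict that such a function also exists over non-abelian $p$-adic Lie extensions, and hence that there are similar congruences between Artin twists. The first test case is the false Tate curve extension $\bigcup_{n}\Q(\mu_{p^n},\sqrt[p^n]{m})$, where $p$ is an odd prime and $m>1$ is free of $p$-th powers.

To state the prediction, suppose that $E$ has good ordinary reduction at $p$. Fix embeddings of $\overline{\Q}$ in $\C$ and in $\overline{\Q}_p$, and factor the Euler polynomial of $E$ at $p$ as
\[
1-a_pX+pX^2=(1-uX)(1-wX),\qquad u\in\Z_p^{\times}.
\]
Let $\Omega_{\pm}$ be the integrals of a N\'eron differential $\omega_E$ over generators of $H_1(E(\C),\Z)^{\pm}$. For a self-dual Artin representation $\tau$ of the extension, of conductor $N_\tau$, put
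\[
R(\tau):=e_p(\tau)\,u^{-v_p(N_\tau)}\,\frac{P_p(\tau,u^{-1})}{P_p(\tau,w^{-1})}\cdot
\frac{L_S(E,\tau,1)}{\Omega_+^{\dim\tau^+}\,\Omega_-^{\dim\tau^-}}.
\]
Here $e_p(\tau)$ is the local epsilon factor, $P_\ell(\tau,X)$ is the Euler polynomial of $\tau$ at $\ell$, and $\tau^{\pm}$ are the eigenspaces of complex conjugation. The subscript $S$ removes the Euler factors at the primes dividing $pm$.

\paragraph{Conjecture:} Let $\rho_n$ and $\sigma_n$ be induced to $\Q$ from a faithful character and from the trivial character, respectively, of $\mathrm{Gal}(\Q(\mu_{p^n},\sqrt[p^n]{m})/\Q(\mu_{p^n}))$. Then $R(\rho_n)$ and $R(\sigma_n)$ lie in $\Z_p$ and are congruent modulo $p$.

\medskip

The algebraicity of these numbers is due to Bouganis and V.~Dokchitser \cite{BD}. T.~and V.~Dokchitser \cite{DD} tested the conjecture numerically for $n=1$, and Kato's description of $K_1$ of the Iwasawa algebra \cite{Kato} leads to a finer system of congruences. Delbourgo and Ward \cite{DW} obtained congruences of Kato's shape modulo a smaller power of $p$ than the predicted one.

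The work closest to ours is that of Bouganis \cite{Boug}, whose main theorem is the case $p=3$, $n=1$ of the conjecture under three assumptions: (a) $E$ is semi-stable and $3\nmid v_\ell(\Delta_E)$ at every bad prime $\ell$, where $\Delta_E$ is the minimal discriminant; (b) $m$ is prime to $3$ and to the conductor of $E$; (c) $E[3]$ is irreducible. He first uses Hida's measures \cite{Hida} to get a congruence in which the period is a Petersson product divided by the denominator of an idempotent in a Hecke algebra. He then compares this period with $\Omega_+\Omega_-$. That step requires the reducedness of a local Hecke algebra, two modules of congruences, and Wiles' freeness theorem and form of Ihara's lemma \cite{Wiles}. We know of no later proof of the theorem by other means.

Our purpose is to prove it without these tools. We assume only (c), so we obtain the conjecture for $p=3$, $n=1$, every cube-free $m>1$, and every $E$ with good ordinary reduction at $3$ and irreducible $E[3]$. This is Theorem \ref{thm:main} below.

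The proof has two parts. In the first we show that pairing with the newform of $E$ and dividing by $\Omega_+\Omega_-$ takes integral modular forms to integral numbers. At level prime to $3$, the reason is that the trace to $E$ of an integral differential is an integral multiple of $\omega_E$. The N\'eron periods are thus present from the start, and no periods of different levels have to be compared. When $3^n$ divides the level we first take a trace to level prime to $3$. These traces satisfy a recursion in $n$ which removes one factor $3$ from the denominator at each step. In the second part, Rankin's integral expresses $R(\rho_1)$ and $R(\sigma_1)$ through the pairings with two explicit forms, built from congruent forms of weight one.

The idea of multiplying two congruent forms of weight one by the same Eisenstein series is taken from \cite{Boug}. The combination $\lambda_n-w\lambda_{n-1}$ in Proposition \ref{prop:value} is, up to normalization, the linear form of Hida \cite{Hida}. The argument with N\'eron models in Lemma \ref{lem:neron} is also a known one. Arguments of this kind underlie the comparison of the modular degree with the congruence number by Abbes and Ullmo \cite{AU}, and with the Manin constant in \cite{CNS}. The former comparison is extended in \cite{ARS} and has been used to normalize Rankin-Selberg $p$-adic $L$-functions, see for instance \cite[\S3]{YZ}. Removing $p$ from the level by a trace and a $p$-adic limit goes back to Serre \cite[\S3]{Serre}. Our contribution is Proposition \ref{prop:int}, with its proof by recursion, and the observation that it suffices for the theorem.

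\section{Basic Notations}

From here on $p=3$, the integer $m>1$ is cube-free, and $E$ is as in Theorem \ref{thm:main}: it has good ordinary reduction at $3$, and $E[3]$ is irreducible. Let $N$ be the conductor of $E$, let $M$ be the product of the primes $\ell\neq3$ dividing $m$, and put
\[
C:=NM^2,
\]
so that $3\nmid C$. Let $\epsilon$ be the non-trivial Dirichlet character modulo $3$; thus $\epsilon(d)\equiv d \pmod 3$. We call a modular form \emph{rational} if its expansion in $q=e^{2\pi iz}$ lies in $\Q[[q]]$, and \emph{integral} if it lies in $\Z_{(3)}[[q]]$.

We write $M_2(A)$ for the modular forms of weight two on $\Gamma_0(A)$. For $3\mid A$, we write $M_1(A)$ for those of weight one and character $\epsilon$. In weight $k$ we put
\[
(V_dg)(z)=g(dz),\qquad U\Bigl(\sum c_nq^n\Bigr)=\sum c_{3n}q^n,\qquad
(g|W_A)(z)=A^{-k/2}z^{-k}g\Bigl(\frac{-1}{Az}\Bigr).
\]
The operator $W_A$ preserves $M_k(A)$, respects products, and has square $(-1)^k$. Substituting in the definition gives
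\begin{equation}\label{eq:VW}
(V_dg)|W_{Bde}=(e/d)^{k/2}\,V_e(g|W_B).
\end{equation}

\paragraph{Differentials:} The map $h\mapsto\omega_h:=2\pi i\,h(z)\,dz$ identifies $M_2(A)$ with the differentials on $X_0(A)$ that are regular except for at most simple poles at the cusps. We use the $q$-expansion principle in the following form, see \cite[\S12.3]{DI} and \cite[\S2]{Mazur}. The differential $\omega_h$ is defined over $\Q$ exactly when $h$ is rational, and then the coefficients of $h$ have bounded denominators. If $3\nmid A$, then $X_0(A)$ has a smooth proper model over $\Z_{(3)}$, and $\omega_h$ is regular on this model whenever $h$ is an integral cusp form.

For $h,h'\in M_2(A)$ with $h'$ cuspidal we put
\[
\langle h,h'\rangle_A:=\int_{X_0(A)(\C)}\omega_h\wedge\overline{\omega_{h'}}
=-8\pi^2i\int_{\Gamma_0(A)\backslash\tH}h\,\overline{h'}\,dx\,dy .
\]
This is unchanged when $W_A$ is applied to both forms.

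\paragraph{The modular parametrization:} Let $f=\sum a_nq^n$ be the newform of $E$ \cite{Wiles,BCDT}, and let $X_0(N)\to E_0$ be the optimal parametrization in the isogeny class. It pulls back the N\'eron differential of $E_0$ to a rational multiple of $\omega_f$. By a theorem of Mazur \cite[Corollary 4.1]{Mazur}, which is also used in \cite{Boug}, the multiplier is a unit at every odd prime whose square does not divide $N$.

Since $E[3]$ is irreducible, a cyclic $\Q$-isogeny $E\to E_0$ has degree prime to $3$. This isogeny and its dual multiply the N\'eron differentials by integers whose product is the degree. Composing $X_0(N)\to E_0$ with the dual, we get a morphism over $\Q$
\begin{equation}\label{eq:manin}
\phi_0:X_0(N)\to E\qquad\text{with}\qquad \phi_0^*\omega_E=c\,\omega_f,\quad c\in\Z_{(3)}^{\times}.
\end{equation}

\paragraph{Forms of weight one:} Let $\tau$ be one of $\rho:=\rho_1$ and $\sigma:=\sigma_1=1\oplus\epsilon$. Both are two-dimensional representations of $\mathrm{Gal}(\Q(\mu_3,\sqrt[3]{m})/\Q)\cong S_3$ with determinant $\epsilon$. Write $L(\tau,s)=\sum b_\tau(n)n^{-s}$, where $b_\tau(n)\in\Z$, and $r=r_\tau:=v_3(N_\tau)$. As $\tau$ is ramified at $3$, we have $r\geq1$ and $P_3(\tau,X)=1-b_\tau(3)X$. At a prime $\ell\mid M$ the inertia group is tame of order $3$ and fixes no non-zero vector of $\rho$. Hence $P_\ell(\rho,X)=1$ and $N_\rho=3^{r_\rho}M^2$, while $N_\sigma=3$.

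By Hecke's theory \cite[\S\S4.3, 4.7, 4.8]{Miyake}, the theta series
\[
g_\rho=\sum_{n\geq1}b_\rho(n)q^n,\qquad g_\sigma=\frac16+\sum_{n\geq1}b_\sigma(n)q^n
\]
satisfy $g_\tau\in M_1(N_\tau)$ and
\begin{equation}\label{eq:fe}
g_\tau|W_{N_\tau}=-i\,g_\tau .
\end{equation}
Equation (\ref{eq:fe}) is the functional equation of $L(\tau,s)$. Its sign is $+1$ because $L(\sigma,s)=\zeta_{\Q(\mu_3)}(s)$ and $L(\rho,s)=\zeta_{\Q(\sqrt[3]{m})}(s)/\zeta(s)$.

\section{Traces and integrality}\label{sec:int}

For $n\geq0$ define a linear form on $M_2(3^nC)$ by
\[
\lambda_n(h):=\frac{\langle h,\,f|W_{3^nC}\rangle_{3^nC}}{\Omega_+\Omega_-}.
\]
For a non-constant map $\phi:X\to Y$ of compact Riemann surfaces, let $\phi_*$ be the trace on differentials, that is, the sum over the sheets of $\phi$. Integrating sheet by sheet gives
\begin{equation}\label{eq:proj}
\int_X\omega\wedge\overline{\phi^*\omega'}=\int_Y\phi_*\omega\wedge\overline{\omega'}
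\end{equation}
when $\omega'$ is holomorphic and $\omega$ has at most simple poles.

\begin{lemma}\label{lem:neron}
If $h\in M_2(C)$ is integral, then $\lambda_0(h)\in\Z_{(3)}$.
\end{lemma}

\paragraph{Proof} Let $\phi:X_0(C)\to E$ be the involution $W_C$, followed by the projection to $X_0(N)$, followed by $\phi_0$. It is defined over $\Q$, and $\phi^*\omega_E=c\,\omega_{f|W_C}$ by (\ref{eq:manin}).

Suppose first that $h$ is a cusp form. Then $\omega_h$ is regular on the smooth model of $X_0(C)$ over $\Z_{(3)}$. It is therefore the pull-back, under the Abel-Jacobi map based at $\infty$, of an invariant differential $\xi$ on the Jacobian of this model, which is an abelian scheme over $\Z_{(3)}$. Consider the homomorphism $E\to J_0(C)$ given by $P\mapsto[\phi^*(P)-\phi^*(0)]$. Up to a translation it is the sum of the Abel-Jacobi map over the fibres of $\phi$, so it pulls $\xi$ back to $\phi_*\omega_h$. By the N\'eron mapping property it extends to the N\'eron models over $\Z_{(3)}$. Hence $\phi_*\omega_h=a\,\omega_E$ with $a\in\Z_{(3)}$, and (\ref{eq:proj}) gives
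\[
c\,\langle h,f|W_C\rangle_C=a\int_{E(\C)}\omega_E\wedge\overline{\omega_E}=\pm\frac{2a}{\nu}\,\Omega_+\Omega_- ,
\]
where $\nu\in\{1,2\}$ is the index of the rectangular lattice $\Z\Omega_++\Z\Omega_-$ in the period lattice. Thus $\lambda_0(h)=\pm2a/(\nu c)\in\Z_{(3)}$.

For general $h$ we remove the Eisenstein part in the usual way. There is a prime $\ell\equiv1\pmod{3C}$ with $a_\ell\not\equiv2\pmod 3$. Indeed, let $G$ and $H$ be the images in $\mathrm{Aut}(E[3])$ of the absolute Galois groups of $\Q$ and of $\Q(\mu_{3C})$. If there were no such $\ell$, then by Chebotarev's theorem every element of $H$ would have trace $2$ and determinant $1$. So $H$ would be a normal $3$-subgroup of $G$, and $E[3]^H$ would be non-zero and $G$-stable. This forces $H=1$. But then $G$ is abelian and preserves the two eigenlines of complex conjugation, contrary to irreducibility.

Since $\ell\equiv1\pmod C$, the Hecke operator $T_\ell$ acts as $1+\ell$ on the Eisenstein series in $M_2(C)$. So $h':=(T_\ell-1-\ell)h$ is an integral cusp form. As $T_\ell$ is self-adjoint and commutes with $W_C$, we have $\lambda_0(h')=(a_\ell-1-\ell)\lambda_0(h)$. The factor $a_\ell-1-\ell$ is prime to $3$, and the lemma follows. \qed

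\begin{proposition}\label{prop:int}
Let $h\in M_2(3^kC)$ be rational, and suppose that $Uh$ is integral. Then $\lambda_n(h)\in\Z_{(3)}$ for all sufficiently large $n$.
\end{proposition}

\paragraph{Proof} Let $n\geq\max(k,2)$. The map $\beta_n:X_0(3^nC)\to X_0(C)$ induced by $z\mapsto3^nz$ is defined over $\Q$, so $\beta_{n*}\omega_h=\omega_{t_n}$ for a rational form $t_n\in M_2(C)$. By (\ref{eq:VW}) we have $\omega_{f|W_{3^nC}}=\beta_n^*\,\omega_{f|W_C}$, and then (\ref{eq:proj}) gives $\lambda_n(h)=\lambda_0(t_n)$. By Lemma \ref{lem:neron} it suffices to show that $t_n$ is integral for large $n$.

We recall the classical formula for the trace along $X_0(3A)\to X_0(A)$, $z\mapsto3z$. Conjugation by $\mat{3}{0}{0}{1}$ carries $\Gamma_0(3A)$ onto the subgroup of $\Gamma_0(A)$ whose upper right entries are divisible by $3$. On forms of weight two, the trace is therefore the sum of the slash operators $\mat{1}{0}{0}{3}\gamma$, where $\gamma$ runs over the right cosets of this subgroup. A coset is determined by its top row in $\mathbb{P}^1(\mathbb{F}_3)$. The matrices $\gamma=\mat{1}{j}{0}{1}$, $j=0,1,2$, together contribute $U$, and if $3\mid A$ there are no other cosets. If $A=C$ there is one more, represented by $\mat{3a}{b}{C}{1}$ with $3a-bC=1$. It contributes the Atkin-Lehner involution of $M_2(3C)$,
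\[
W':=\begin{pmatrix}3a&b\\3C&3\end{pmatrix}=\begin{pmatrix}a&b\\C&3\end{pmatrix}\begin{pmatrix}3&0\\0&1\end{pmatrix}.
\]
Writing $\beta_n$ as a composite of $n$ such maps, we find that $U^{n-1}h\in M_2(3C)$ and
\[
t_n=U^nh+(U^{n-1}h)|W' .
\]

Now apply $W'$ to this equation. Since $t_n$ has level $C$, the factorization of $W'$ gives $t_n|W'=3V_3t_n$. Hence $3V_3t_n=(U^nh)|W'+U^{n-1}h$. Substituting in $t_{n+1}=U^{n+1}h+(U^nh)|W'$, we obtain
\begin{equation}\label{eq:rec}
t_{n+1}=3\,V_3t_n+U^{n+1}h-U^{n-1}h .
\end{equation}
The last two terms are integral because $n\geq2$. So if $3^jt_n$ is integral for some $j\geq1$, then so is $3^{j-1}t_{n+1}$. The first of the $t_n$ has bounded denominators, and therefore $t_n$ is integral from some point on. \qed

\section{Rankin-Selberg convolution}

For a form $g=\sum b(n)q^n$ of weight one put
\[
D(g,s):=L_{3C}(\epsilon,2s-1)\sum_{n\geq1}a_nb(n)n^{-s},
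\]
where $L_{3C}$ omits the Euler factors at the primes dividing $3C$. With $\mu$ the M\"obius function, put
\[
\Eis:=\sum_{t\mid C}\mu(t)\epsilon(t)V_tg_\sigma\in M_1(3C).
\]
The form $\Eis$ is rational, and its coefficients other than the constant term are integers. The next lemma is Rankin's formula \cite[\S2]{Shimura}. We go through the computation because the exact constant matters.

\begin{lemma}\label{lem:rankin}
Let $A=3^nC$ with $n\geq1$, and let $g\in M_1(A)$. Then $D(g,s)$ is entire and
\[
\langle g\,\Eis,\,f|W_A\rangle_A=-\sqrt{A}\;D(g|W_A,1).
\]
\end{lemma}

\paragraph{Proof} For a multiple $B$ of $3$, consider Hecke's Eisenstein series
\[
G_B(z,s)=\sum_{\substack{j,d\in\Z\\(d,B)=1}}\frac{\epsilon(d)}{(Bjz+d)\,|Bjz+d|^{2s}} .
\]
It continues to an entire function of $s$, of moderate growth at the cusps, and $G_3(z,0)=\frac{4\pi}{\sqrt3}\,g_\sigma(z)$, the constant term being $2L(\epsilon,1)=\frac{2\pi}{3\sqrt3}$; see \cite[\S7.2]{Miyake}. M\"obius inversion on the condition $(d,C)=1$ gives
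\[
G_A(z,s)=\sum_{t\mid C}\mu(t)\epsilon(t)\,t^{-1-2s}\,G_3\Bigl(\frac{Az}{3t},s\Bigr).
\]
By (\ref{eq:VW}) and (\ref{eq:fe}) we have $(V_{A/3t}\,g_\sigma)|W_A=-it\sqrt{3/A}\;V_tg_\sigma$. Hence
\[
G_A(\cdot,0)|W_A=-\frac{4\pi i}{\sqrt A}\,\Eis .
\]

On the other hand, taking out the common divisor of $Aj$ and $d$ writes $G_A$ as $2L_{3C}(\epsilon,2s+1)$ times a sum over $\Gamma_\infty\backslash\Gamma_0(A)$, where $\Gamma_\infty$ is the stabilizer of $\infty$. Unfolding this sum for $\mathrm{Re}(s)$ large gives
\[
\int_{\Gamma_0(A)\backslash\tH}g(z)\,G_A(z,s)\,\overline{f(z)}\,y^s\,dx\,dy
=\frac{2\,\Gamma(s+1)}{(4\pi)^{s+1}}\,D(g,s+1).
\]
The left side is entire, since $f$ is cuspidal, and so $D(g,s)$ is entire. At $s=0$ we get $\langle g\,G_A(\cdot,0),f\rangle_A=-4\pi i\,D(g,1)$. Applying $W_A$ to both arguments turns this into
\[
\langle(g|W_A)\,\Eis,\,f|W_A\rangle_A=\sqrt A\;D(g,1).
\]
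Finally replace $g$ by $g|W_A$ and use $g|W_A|W_A=-g$. \qed

\section{Towards the congruences}

We now choose the forms to which Lemma \ref{lem:rankin} will be applied. Let
\[
g'_\tau:=\prod_{\ell\mid M}P_\ell(\tau,V_\ell)\,g_\tau .
\]
For $n\geq1$, its $n$-th coefficient is $b_\tau(n)$ if $(n,M)=1$, and $0$ otherwise. Note that $g'_\rho=g_\rho$. Put
\[
g^*_\rho:=g_\rho,\qquad
g^*_\sigma:=\prod_{\ell\mid M}\Bigl(\frac{\epsilon(\ell)}{\ell}-(1+\epsilon(\ell))V_\ell+\ell\,V_\ell^2\Bigr)g_\sigma .
\]
In both cases $g^*_\tau\in M_1(3^rM^2)$, and
\begin{equation}\label{eq:star}
g^*_\tau|W_{3^rM^2}=-i\,g'_\tau .
\end{equation}
For $\rho$ this is (\ref{eq:fe}). For $\sigma$, equations (\ref{eq:VW}) and (\ref{eq:fe}) give $(V_dg_\sigma)|W_{3M^2}=-i(M/d)V_{M^2/d}\,g_\sigma$ when $d\mid M^2$. So, apart from the factor $-i$, the effect of $W_{3M^2}$ is to replace each $V_\ell^j$ by $\ell^{1-j}V_\ell^{2-j}$. This turns the factor at $\ell$ in $g^*_\sigma$ into
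\[
1-(1+\epsilon(\ell))V_\ell+\epsilon(\ell)V_\ell^2=P_\ell(\sigma,V_\ell),
\]
as required. Finally define the rational forms
\[
F_\tau:=V_N\,P_3(\tau,V_3)\,g^*_\tau\in M_1(3^{r+1}C),\qquad h_\tau:=F_\tau\,\Eis\in M_2(3^{r+1}C).
\]

\begin{lemma}\label{lem:cong}
The forms $Uh_\rho$ and $Uh_\sigma$ are integral and congruent modulo $3$.
\end{lemma}

\paragraph{Proof} We have $P_3(\tau,V_3)g_\tau=\sum_{3\nmid n}b_\tau(n)q^n$; for $\tau=\sigma$ the constant term disappears because $P_3(\sigma,X)=1-X$. The form $F_\tau$ is obtained from this series by a $\Z_{(3)}$-linear combination of operators $V_d$ with $3\nmid d$. So $F_\tau$ is integral and $UF_\tau=0$.

Since $\epsilon(\ell)\equiv\ell\pmod3$, the factor at $\ell$ in $g^*_\sigma$ is congruent to $P_\ell(\sigma,V_\ell)$. Hence, for both $\tau$,
\[
F_\tau\equiv\sum_{(n,3M)=1}b_\tau(n)q^{Nn}\pmod 3 .
\]
The characteristic polynomials of $\rho$ and $\sigma$ agree on $S_3$ except at the $3$-cycles, where they are $1+X+X^2$ and $(1-X)^2$. These are congruent modulo $3$. Thus $b_\rho(n)\equiv b_\sigma(n)$ for $(n,3M)=1$, and $F_\rho\equiv F_\sigma\pmod3$.

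Let $\Eis^+\in\Z[[q]]$ be $\Eis$ with its constant term removed. As $UF_\tau=0$, we have $Uh_\tau=U(F_\tau\Eis^+)$, and the lemma follows. \qed

\begin{proposition}\label{prop:value}
For $n\geq r+2$ we have
\[
\lambda_n(h_\tau)-w\,\lambda_{n-1}(h_\tau)
=M\,u^{n}\cdot i\,3^{r/2}\,u^{-r}\,\frac{P_3(\tau,u^{-1})}{P_3(\tau,w^{-1})}\cdot\frac{L_S(E,\tau,1)}{\Omega_+\Omega_-}.
\]
\end{proposition}

\paragraph{Proof} Write $b=b_\tau(3)$, and put $D_k(s):=3^{ks}D(V_{3^k}g'_\tau,s)$ for $k\geq0$. Let $n\geq r+1$, $A=3^nC$ and $j\in\{0,1\}$. Apply Lemma \ref{lem:rankin} to $V_dg^*_\tau$, and then use (\ref{eq:VW}) and (\ref{eq:star}) with $B=3^rM^2$, $d=3^jN$ and $e=3^{n-r-j}$. Since $A=Bde$, this gives
\[
\langle(V_dg^*_\tau)\,\Eis,\,f|W_A\rangle_A
=i\sqrt{Ae/d}\;D(V_eg'_\tau,1)=i\,3^{r/2}M\,D_{n-r-j}(1).
\]
As $F_\tau=(V_N-bV_{3N})g^*_\tau$, it follows that
\begin{equation}\label{eq:lambda}
\lambda_n(h_\tau)=\frac{i\,3^{r/2}M}{\Omega_+\Omega_-}\,\bigl(D_{n-r}(1)-b\,D_{n-r-1}(1)\bigr).
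\end{equation}

Next we expand $D_k(s)$ as an Euler product, for $\mathrm{Re}(s)$ large. At a prime $\ell\nmid3C$, the series $\sum_ja_{\ell^j}b_\tau(\ell^j)\ell^{-js}$ is the Euler factor of $L(E,\tau,s)$ multiplied by $1-\epsilon(\ell)\ell^{1-2s}$ \cite[Lemma 1]{Shimura}, and this multiplier is cancelled by $L_{3C}(\epsilon,2s-1)$. At a prime $\ell\mid N$ with $\ell\nmid M$ we have $a_{\ell^j}=a_\ell^j$, so the series equals $P_\ell(\tau,a_\ell\ell^{-s})^{-1}$. This is again the Euler factor of $L(E,\tau,s)$, because $\tau$ is unramified at $\ell$. The primes dividing $M$ contribute $1$. Therefore
\[
D_k(s)=L_S(E,\tau,s)\sum_{j\geq0}a_{3^{k+j}}\,b^j\,3^{-js}.
\]
From $a_{3^k}=u^k+u^{k-1}w+\dots+w^k$ we get $a_{3^k}-w\,a_{3^{k-1}}=u^k$ for $k\geq1$, and so
\[
D_k(s)-w\,D_{k-1}(s)=\frac{u^k\,L_S(E,\tau,s)}{1-bu3^{-s}} .
\]
By analytic continuation this holds at $s=1$. There the denominator is $P_3(\tau,w^{-1})$, since $uw=3$, and it is non-zero since the complex absolute value of $w$ is $\sqrt3$. Now use (\ref{eq:lambda}) for $n$ and for $n-1$, and note that $u^{n-r}-bu^{n-r-1}=u^{n-r}P_3(\tau,u^{-1})$. \qed

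\section{Congruences between special values}

It remains to recognize $i\,3^{r/2}$ as the epsilon factor. As usual, $e_3(\tau)$ is taken with respect to an additive character $\psi$ of $\Q_3$ with kernel $\Z_3$ and the Haar measure that gives $\Z_3$ volume one. Then $e_3(\tau)$ is $3^{r/2}$ times the local root number of $\tau$; see \cite[\S3]{Tate}.

\begin{lemma}\label{lem:eps}
There is a sign $\eta=\pm1$, the same for $\rho$ and $\sigma$, such that $e_3(\tau)=\eta\,i\,3^{r_\tau/2}$.
\end{lemma}

\paragraph{Proof} The number $e_3(\sigma)=e_3(\epsilon)$ is a quadratic Gauss sum, equal to $\pm i\sqrt3$. So we must show that $\rho$ and $\sigma$ have the same root number at $3$. Locally they are induced from characters $\chi$ and $1$ of $\Q_3(\sqrt{-3})^{\times}$, where $\chi^3=1$. By inductivity in degree zero, it suffices to show that $\chi$ and $1$ have the same root number with respect to $\psi\circ\mathrm{Tr}$.

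The theorem of Fr\"ohlich and Queyrut \cite[Theorem 3]{FQ} states that a character of $\Q_3(\sqrt{-3})^{\times}$ which is trivial on $\Q_3^{\times}$ has root number equal to its value at $\sqrt{-3}$. It applies to $1$. It also applies to $\chi$, because the local determinant of $\rho$ is both $\epsilon$ and $\epsilon\cdot\chi|_{\Q_3^{\times}}$. Finally, $\chi(\sqrt{-3})$ has square $\chi(-3)=1$ and cube $1$, so it equals $1$. \qed

\medskip

We can now prove the congruence.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be an elliptic curve with good ordinary reduction at $3$ and with $E[3]$ irreducible, and let $m>1$ be cube-free. Let $\rho$ be the irreducible two-dimensional representation of $\mathrm{Gal}(\Q(\mu_3,\sqrt[3]{m})/\Q)$, and let $\sigma=1\oplus\epsilon$. Then the numbers
\[
R(\tau)=e_3(\tau)\,u^{-v_3(N_\tau)}\,\frac{P_3(\tau,u^{-1})}{P_3(\tau,w^{-1})}\cdot\frac{L_S(E,\tau,1)}{\Omega_+\Omega_-},
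\qquad\tau\in\{\rho,\sigma\},
\]
lie in $\Z_3$, and
\[
R(\rho)\equiv R(\sigma)\pmod 3 .
\]
\end{theorem}

\paragraph{Proof} By Lemma \ref{lem:cong}, Proposition \ref{prop:int} applies to each of the three forms $h_\rho$, $h_\sigma$ and $(h_\rho-h_\sigma)/3$. So for all large $n$ the numbers $\lambda_n(h_\rho)$ and $\lambda_n(h_\sigma)$ lie in $\Z_{(3)}$ and are congruent modulo $3$. By Proposition \ref{prop:value} and Lemma \ref{lem:eps},
\[
\eta\,M\,u^n\,R(\tau)=\lambda_n(h_\tau)-w\,\lambda_{n-1}(h_\tau)
\]
for all large $n$. Here $w\in\Z_3$, and $\eta Mu^n$ is a unit of $\Z_3$ that does not depend on $\tau$. Both assertions follow. \qed

\section{Remarks on the case $p>3$}

The arguments of Section \ref{sec:int} use only that $3$ is an odd prime not dividing $C$ and that $E[3]$ is irreducible. The restriction to $p=3$ comes from the representations: $\rho_1$ and $\sigma_1$ have dimension $p-1$, so for $p>3$ they no longer correspond to elliptic modular forms of weight one. As explained in \cite{Boug}, one is then led to Hilbert modular forms over $\Q(\mu_p)^+$. We know of no substitute there for the map $X_0(C)\to E$ in Lemma \ref{lem:neron}, and we make no claim about that case.

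\end{document}
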